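\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{{\bf Proof:\ }}{\hfill$\Box$\medskip}

\newcommand{\makeheap}{\mbox{\it make-heap}}
\newcommand{\findmin}{\mbox{\it find-min}}
\newcommand{\hinsert}{\mbox{\it insert}}
\newcommand{\meld}{\mbox{\it meld}}
\newcommand{\decreasekey}{\mbox{\it decrease-key}}
\newcommand{\hdelete}{\mbox{\it delete}}
\newcommand{\deletemin}{\mbox{\it delete-min}}
\newcommand{\ilower}{\mbox{\it lower}}
\newcommand{\ireset}{\mbox{\it reset}}
\newcommand{\settle}{\mbox{\it settle}}
\newcommand{\update}{\mbox{\it update}}

\begin{document}

\title{Seniority Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Hollow heaps delete an item from an $n$-item heap in $O(\log n)$ amortized time and do every other operation in constant worst-case time. We keep the constant bounds and make the deletion of recent items cheaper. The \emph{seniority heap} runs on a pointer machine, supports \meld\ and \decreasekey, and deletes an item in $O(1+\log\min\{n,w\})$ amortized time, where $w$ is the size of the item's working set. The best previous working-set heap for this model has an inverse-Ackermann \decreasekey\ and no \meld. A second structure, for a RAM and without \meld, has the stronger stack-like bound, in which only the newer items still present are counted. It is the first with this bound and constant-time \hinsert\ and \decreasekey. Finally, we prove that on a pointer machine the stack-like bound is incompatible with constant-time \hinsert\ and \meld.
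\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{heap} stores \emph{items} whose \emph{keys} can be compared with one another. We consider the following operations on a collection of disjoint heaps.

\begin{description}
\item[$\makeheap()$:] Create a heap with no items.
\item[$\findmin(h)$:] Report an item whose key is smallest in $h$, if there is one.
\item[$\hinsert(e,k,h)$:] Add to $h$ a new item $e$ with key $k$.
\item[$\meld(g,h)$:] Replace $g$ and $h$ by their union.
\item[$\decreasekey(e,k,h)$:] Give item $e$ of $h$ the smaller key $k$.
\item[$\hdelete(e,h)$:] Remove item $e$ from $h$.
\item[$\deletemin(h)$:] Do $\hdelete(\findmin(h),h)$.
\end{description}

Items and heaps are passed as pointers. We call the last two operations \emph{deletions}. Amortized bounds refer to sequences that begin with no heaps, and $\lg$ is the binary logarithm.

Fibonacci heaps \cite{FT} take $O(\log n)$ amortized time for a deletion from a heap of $n$ items and $O(1)$ amortized time for everything else. The hollow heaps of Hansen, Kaplan, Tarjan, and Zwick \cite{HKTZ} match this with a simpler structure whose constant bounds hold in the worst case. Brodal's heaps \cite{Brodal} and strict Fibonacci heaps \cite{BLT} make all the bounds worst-case. Since heaps can sort, none of these bounds can be improved as a function of $n$ alone. One can, however, ask that recent items be cheaper to delete.

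Order all items by their time of insertion, into whichever heap. The \emph{depth} $d(e)$ of an item $e$ is the number of items now in its heap that are at least as new as $e$. Its \emph{height} $q(e)$ is the number that are at least as old. Its \emph{working-set size} $w(e)$ is the largest depth it has had so far. Thus $d(e)\le\min\{n,w(e)\}$, and $w(e)$ is at most the number of insertions from that of $e$ onward. A heap has the \emph{working-set bound} if deleting $e$ takes $O(1+\log w(e))$ amortized time, and the \emph{stack-like bound} if it takes $O(1+\log d(e))$. Haeupler, Hlad\'{\i}k, Rozho\v{n}, and Tarjan \cite{HHRT} show that for a single heap the usual variants of the working-set bound are equivalent, and that the stack-like bound is strictly stronger.

Iacono \cite{Iacono} proved a working-set bound for pairing heaps. Elmasry \cite{Elmasry} obtained the stack-like bound, Elmasry, Farzan, and Iacono \cite{EFI} replaced $d(e)$ by $\min\{d(e),q(e)\}$, and Rutschmann \cite{Rutschmann} obtained a still more general bound. None of these results has a constant-time \decreasekey. Haeupler, Hlad\'{\i}k, Rozho\v{n}, Tarjan, and T\v{e}tek \cite{HHRTT} combined one with the working-set bound on a RAM, and deduced that Dijkstra's algorithm is universally optimal; see also \cite{HRR}. Two recent papers are closest to ours. Van der Hoog, Iacono, Rotenberg, and Rutschmann \cite{HIRR} give a working-set heap for pointer machines whose \decreasekey\ takes $O(\alpha(n))$ amortized time, and ask whether the inverse-Ackermann term is necessary. Haeupler et al.\ \cite{HHRT} give a stack-like heap with constant-time \decreasekey\ whose \hinsert\ takes $O(\log^{*\cdots*}n)$ amortized time, for any fixed number of stars. None of the heaps in \cite{HHRT,HHRTT,HIRR,HRR} supports \meld.

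We remove both overheads, and show that there is a limit to how far the two improvements can be combined.

\begin{enumerate}
\item On a pointer machine, deleting $e$ can be done in $O(1+\log\min\{n,w(e)\})$ amortized time, with all other operations, \meld\ included, in $O(1)$ worst-case time (Theorem~\ref{thm:main}). This strengthens the main theorem of \cite{HKTZ} and answers the question of \cite{HIRR}. It also removes the additive inverse-Ackermann term from the pointer-machine bound for Dijkstra's algorithm in \cite{HIRR}. (Our deletion bound is amortized; theirs is worst-case.)
\item On a RAM, without \meld, deleting $e$ can be done in $O(1+\log\min\{d(e),q(e)\})$ amortized time, with all other operations in $O(1)$ worst-case time (Theorem~\ref{thm:stack}). This removes the insertion overhead of \cite{HHRT}, both in time and in comparisons.
\item On a pointer machine with \meld, some sequences of $O(n)$ operations take $\Omega(n\log\log\log n)$ time although they delete only items of depth one (Theorem~\ref{thm:lower}). Hence $w(e)$ cannot be replaced by $d(e)$ in the first result.
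\end{enumerate}

Our pointer machine is that of Tarjan \cite{Tarjan79}: a record has a bounded number of pointer and data fields, and there is no address arithmetic. Besides keys, our records hold only counters and insertion times, and without \meld\ even these are unnecessary. Our RAM has words long enough to hold an address. In both models keys are only copied and compared.

We use as a component a \emph{basic heap}: any linear-space heap with the amortized bounds of Fibonacci heaps. Hollow heaps with rebuilding \cite[Theorem~5.1]{HKTZ} qualify on a RAM, and strict Fibonacci heaps \cite{BLT} on a pointer machine.

Five sections follow. Section~\ref{sec:index} solves a small auxiliary problem. Section~\ref{sec:seniority} describes seniority heaps without melding. Section~\ref{sec:meld} adds melding, rebuilding, and the worst-case bounds. Section~\ref{sec:stack} describes the stack-like heap, and Section~\ref{sec:lower} proves the lower bound.

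\section{Indexes}\label{sec:index}

An \emph{index} is a list of \emph{slots} $1,\ldots,L$. Slot $i$ has a value $v_i$, which is a key (with a pointer to its item) or $\infty$. The index must report a smallest value on request. It is told of changes by two operations, each given a pointer to a slot.

\begin{description}
\item[$\ilower(i)$:] The value $v_i$ has decreased.
\item[$\ireset(j)$:] The values $v_1,\ldots,v_j$ have changed arbitrarily. If $j=L$, some of these slots may be new.
\end{description}

Essentially this problem is solved with bit vectors in \cite{HHRTT,HRR}, and on a pointer machine, with $O(\alpha(i))$ time per decrease, in \cite{HIRR}. The bit-vector solutions maintain the set of suffix minima, which requires a predecessor search. We avoid the search by maintaining a superset of the suffix minima, in unsorted groups small enough for a \ireset\ to scan.

Partition the slots into a doubly linked list of \emph{intervals} of consecutive slots. Every slot points to its interval. Some slots of finite value are flagged as \emph{candidates}. An interval stores its first slot, a list and a count of its candidates, and its \emph{leader}, a candidate of smallest value. An interval with no candidates is \emph{empty} and has no leader. The invariant is as follows.

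\begin{quote}
(a) If $i$ is not a candidate and $v_i<\infty$, some candidate $i'>i$ has $v_{i'}\le v_i$.\\
(b) The values of the leaders strictly increase from left to right.\\
(c) No two adjacent intervals are both empty.\\
(d) An interval with first slot $a$ has fewer than $2^a$ candidates.
\end{quote}

By (a) and (b), the first leader has the smallest value. By (c), we can find it, or the nearest leader on either side of a given interval, in constant time.

To \emph{unite} two adjacent empty intervals, redirect the slots of the left one to the record of the right one. To \emph{clear} an interval, unflag its candidates and unite it with any empty neighbors. We clear a nonempty interval only if some leader to its right has a value no greater than that of its own leader. Clearing therefore preserves (a).

To do $\ireset(j)$, remove slots $1,\ldots,j$ from their intervals and candidate lists, discarding the intervals that have no slots left. If slot $j+1$ exists, scan the candidates of its interval to recompute the count and the leader. Clear this interval if it is now empty or if its leader's value is at least that of the next leader. Then, for $i=j,j-1,\ldots,1$, make $\{i\}$ an interval. Make $i$ a candidate if $v_i$ is finite and less than the value of the next leader, if there is one. Otherwise unite $\{i\}$ with its right neighbor if that neighbor is empty.

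To do $\ilower(i)$, let $I$ be the interval of $i$ and $a$ its first slot. If $I$ is empty and the next leader has value at most $v_i$, stop. Otherwise make $i$ a candidate, if it is not one already, and update the leader of $I$. While the nearest leader to the left of $I$ has value at least that of the leader of $I$, clear its interval. Finally, if $I$ now has $2^a$ candidates, do $\ireset(a)$.

\begin{lemma}\label{lem:index}
On a pointer machine, an index reports its minimum in $O(1)$ time, and does $\ilower$ in $O(1)$ and $\ireset(j)$ in $O(2^j)$ amortized time.
\end{lemma}

\begin{proof}
Both operations restore (a)--(c) by construction. A \ireset\ preserves (d): each new interval has at most one candidate, and the interval of slot $j+1$ gains no candidates while its first slot does not decrease. If $\ilower$ violates (d), then $I$ has $2^a\ge2$ candidates and so contains slot $a+1$. After $\ireset(a)$, what remains of $I$ begins at $a+1$ and has at most $2^a$ candidates, so (d) holds again.

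Write $a_I$ and $c_I$ for the first slot and the number of candidates of interval $I$, and let
\[
\Phi_1=\sum_I (a_I+c_I),\qquad \Phi_2=\sum_I\max\{0,\,2c_I-2^{a_I}\}.
\]
Uniting $[a,b]$ with $[b+1,b']$ redirects at most $b$ slots and reduces $\Phi_1$ by $b+1$. Unflagging a candidate reduces $\Phi_1$ by one. In suitable units of time, then, $\Phi_1$ pays for uniting intervals and for clearing nonempty ones. With respect to $\Phi_1$, a $\ilower$ without its final \ireset\ has constant amortized cost. A $\ireset(j)$ scans at most $2^{j+1}$ candidates, does $O(j)$ other work not paid for by $\Phi_1$, and adds $O(j^2)$ to $\Phi_1$. Its amortized cost is thus at most $K2^j$ for some constant $K$.

Now use the potential $\Phi_1+K\Phi_2$. A $\ilower$ increases $\Phi_2$ by at most two, and a \ireset\ does not increase it. When $\ilower$ calls $\ireset(a)$, the contribution of $I$ to $\Phi_2$ falls from $2^a$ to zero, which pays for the call.
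\end{proof}

\section{Seniority heaps}\label{sec:seniority}

Earlier working-set heaps with a fast \decreasekey\ move every item through a series of larger and larger buckets as it ages, and so must find out where an item has gone. In a seniority heap an item advances only by winning a comparison, and it may compete only after enough newer items have appeared.

The heap is a forest with one node per item, in which no child has a smaller key than its parent. A node stores its key, its insertion time, a non-negative integer \emph{rank}, its parent, and a doubly linked list of its children. To \emph{link} two roots of rank $r$, make one of larger key the first child of the other, the \emph{winner}, and give the winner rank $r+1$. Nothing else changes a rank. In particular, a node keeps its rank when it loses a child.

The roots of rank $r$ form \emph{bucket} $B_r$, which consists of a basic heap, a doubly linked list, and a count. The buckets $B_0,\ldots,B_R$ are kept in a list; initially $R=0$. Each node points to the bucket of its rank. Bucket $B_r$ is \emph{full} if it has at least $2^{r+2}$ roots. Between operations we maintain the \emph{seniority invariant}:

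\begin{quote}
No bucket is full. The children of a node of rank $r$ have distinct ranks less than $r$ and are listed in decreasing order of rank. If item $e$ has rank $r\ge1$, then $w(e)>2^{r-1}$.
\end{quote}

For $j\ge1$, \emph{band} $j$ consists of the buckets $B_r$ with $2^{j-1}\le r+1<2^j$. We keep an index whose $j$-th value is the smallest key in band $j$. Each bucket points to the slot of its band.

To \emph{spill} a full bucket $B_r$, find its $2^r$ newest roots by linear-time selection \cite{BFPRT} and set them aside. Pair the other roots arbitrarily, setting one more aside if their number is odd. Link each pair and add the winners to $B_{r+1}$, creating this bucket if necessary. Then build $B_r$ anew from the roots set aside.

To do $\settle(r)$, visit $B_0,B_1,\ldots$ in order and spill each one that is full. Stop at the first $B_s$ with $s\ge r$ that is not full when visited. If $B_s$ is in band $j$, recompute the values of bands $1,\ldots,j$ and do $\ireset(j)$.

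The heap operations are as follows. For \findmin, query the index. For \hinsert, add a new root of rank zero to $B_0$. For a \decreasekey\ on a node $x$ of rank $r$, decrease the key of $x$ in $B_r$ if $x$ is a root. If it is not, cut $x$ and its subtree from its parent, change its key, and add it to $B_r$. Finish an \hinsert\ or a \decreasekey\ by calling \ilower\ if the value of the band has decreased, and then settling at the rank of the affected bucket if that bucket is full.

To delete a node $x$ of rank $r$, remove it from $B_r$ or from the children of its parent, add each of its children to the bucket of that child's rank, and do $\settle(r)$. All these buckets can be found by one walk from $B_0$ to $B_r$, so a deletion does not need the bucket pointers of the nodes.

\begin{theorem}\label{thm:correct}
Seniority heaps implement the operations other than \meld\ correctly and maintain the seniority invariant.
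\end{theorem}

\begin{proof}
Links and cuts preserve heap order, so some root has a smallest key. Every change to a bucket is followed by a call that brings the index up to date. A spill leaves at most $2^r+1$ roots in $B_r$, and \settle\ visits every bucket that may have become full. A node acquires a child of rank $i$ only when its own rank rises from $i$ to $i+1$, and the rank of a non-root does not change. This gives the claim about children. Finally, when $e$ reaches rank $r\ge1$, the spill of $B_{r-1}$ has set aside $2^{r-1}$ items newer than $e$. At that moment $d(e)>2^{r-1}$.
\end{proof}

\begin{lemma}\label{lem:settle}
A $\settle(r)$ that does $\ell$ links takes $O(r+1+\ell)$ amortized time.
\end{lemma}

\begin{proof}
Spilling a bucket $B_i$ of $t\ge2^{i+2}$ roots takes $O(t)$ amortized time and does at least $(t-2^i-1)/2\ge t/4$ links. Each of $B_r,\ldots,B_{s-1}$ is spilled, so $s\le r+\ell$. Since $2^j\le2(s+1)$, recomputing the bands and resetting the index take $O(s+1)$ amortized time by Lemma~\ref{lem:index}.
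\end{proof}

\begin{theorem}\label{thm:seniority}
In a seniority heap, deleting an item of rank $r$ takes $O(r+1)$ amortized time. Each of \makeheap, \findmin, \hinsert, and \decreasekey\ takes $O(1)$ amortized time.
\end{theorem}

\begin{proof}
Give each root a sufficiently large constant potential. A link eliminates a root, which pays for the $O(\ell)$ term of Lemma~\ref{lem:settle}. An \hinsert\ or \decreasekey\ creates at most one root. If it calls $\settle(r)$, then $B_r$ is full, so $\ell\ge2^r\ge r+1$ and the links pay for the whole call. A deletion creates at most $r$ roots, does at most one deletion in a basic heap of fewer than $2^{r+2}$ items, and calls $\settle(r)$.
\end{proof}

By the seniority invariant $r=O(1+\log w(e))$, so this is the working-set bound.

\section{Melding and rebuilding}\label{sec:meld}

Two seniority heaps with last buckets $B_R$ and $B_{R'}$, where $R'\le R$, are easy to \emph{merge}. For each $r\le R'$, meld the basic heaps of the two buckets of rank $r$, catenate their lists, and add their counts. Discard the buckets and the index of the second heap, and do $\settle(R')$. No depth decreases, so the invariant is preserved. Give each bucket a constant potential, paid for by the \makeheap\ or the spill that creates it. A merge destroys $R'+1$ buckets, so its amortized cost is zero.

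The difficulty is that merging invalidates bucket pointers, which \decreasekey\ needs. On a RAM we could look the bucket up by rank. On a pointer machine we can do so for a whole batch of operations at once. Keep one global list of \emph{rank records}, and let every node point to the record of its rank. In $O(R+1)$ time we can make each rank record point to the corresponding bucket of a given heap, and we can extend these pointers when new buckets appear. Thus a batch of $k$ \decreasekey\ operations takes $O(k+R+1)$ amortized time, with no use of bucket pointers.

We represent a heap $h$ by two seniority heaps. The \emph{main} heap $P_h$ contains every item of $h$, possibly with an outdated, larger key. The \emph{side} heap $Q_h$ contains a second copy, with the true key, of every item whose key in $P_h$ is outdated. Side heaps are never merged, so their bucket pointers remain valid. Making a new copy of an item to decrease its key is borrowed from hollow heaps \cite{HKTZ}, and giving up part of one heap's structure in a meld from strict Fibonacci heaps \cite{BLT}.

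A \findmin\ takes the smaller of the two minima. An \hinsert\ goes to $P_h$. A \decreasekey\ decreases the key of the item's copy in $Q_h$, or inserts such a copy, with the item's original insertion time, if there is none. A deletion removes the item from $P_h$ and, if it is there, from $Q_h$. To meld $g$ and $h$, where $P_g$ has no more buckets than $P_h$, apply the keys in $Q_g$ to $P_g$ as one batch of \decreasekey\ operations and destroy $Q_g$. Then merge $P_g$ and $P_h$, and keep $Q_h$ as the side heap of the result.

To bound ranks in terms of $n$, keep with each heap a counter $N$. It starts at zero, increases by one in an insertion, and is summed in a meld. When a deletion makes $N>2n$, \emph{rebuild}: insert all the items, with their true keys and original insertion times, into a new main heap, start a new side heap, and set $N=n$.

One last step, which we call \emph{deferral}, makes the constant bounds worst-case. Represent each of the user's heaps by a pointer to an item of minimum key and three lists: nonempty heaps of the kind just described that have yet to be melded, items that have yet to be inserted, and other items whose latest key has yet to be applied. A flag keeps an item from being listed twice. An operation other than a deletion only records a key or an insertion time, updates the minimum pointer, and extends or catenates lists. A deletion first does the listed melds, then the listed insertions in order, and then the listed key decreases. It then deletes the item and recomputes the minimum pointer.

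\begin{theorem}\label{thm:main}
On a pointer machine, \makeheap, \findmin, \hinsert, \meld, and \decreasekey\ can be done in $O(1)$ time, both worst-case and amortized, while deleting an item $e$ from a heap of $n$ items takes $O(1+\log\min\{n,w(e)\})$ amortized time. A heap occupies $O(n+1)$ space, apart from one shared list of logarithmic length.
\end{theorem}

\begin{proof}
Every item has a copy with its true key and no copy with a smaller key, so \findmin\ is correct. Each deferred operation can be charged to a different operation of the user. It therefore suffices to prove amortized bounds for the operations on the pairs $(P_h,Q_h)$.

In a meld, let $P_g$ have $R+1$ buckets at the start and let $Q_g$ have $k$ items. The batch costs $O(k+R+1)$. We charge $O(1)$ per item of $Q_g$ to the \decreasekey\ that created that copy. The merge destroys at least $R+1$ buckets, whose potential pays for the rest of the batch. The buckets of $Q_g$ pay for their own destruction. Thus \meld\ takes $O(1)$ amortized time. A rebuilding takes $O(N)$ time and reduces $N-n$ by more than $N/2$. The quantity $N-n$ is additive under melds and grows only by one per deletion, so rebuilding adds $O(1)$ to the amortized cost of a deletion.

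The items of any main or side heap all belong to a single heap of the user. The proof of Theorem~\ref{thm:correct} therefore shows that a copy of $e$ of rank $r\ge1$ satisfies $w(e)>2^{r-1}$, with $w(e)$ measured in the user's heaps. Furthermore, a bucket $B_r$ with $r\ge1$ is created only by a spill of at least $2^{r+1}$ items, and $N$ does not decrease between rebuildings. Hence $r\le\lg N\le\lg(2n)$. The time bounds now follow from Theorem~\ref{thm:seniority}. The space bound holds because each item has at most two copies and there are $O(1+\log(n+1))$ buckets in each nonempty seniority heap.
\end{proof}

The model of \cite{HIRR} allows only a constant number of bits in each auxiliary record. Like that paper, the next result omits \meld.

\begin{corollary}\label{cor:pure}
Without \meld, Theorem~\ref{thm:main} holds even if a record contains, besides pointers and keys, only $O(1)$ bits.
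\end{corollary}

\begin{proof}
Use a single seniority heap, with rebuilding and deferral. Bucket pointers take the place of ranks. In place of insertion times, keep the items in a doubly linked list in order of insertion. A spill of $B_r$ temporarily marks the $2^r$ newest items of this list and sets aside the marked roots. At most $2^r$ roots are marked and all the others have depth greater than $2^r$, which is all that the analysis uses.

Counters can be kept in unary. Bucket $B_r$ owns a list of $2^{r+2}$ cells, and its count is a pointer into this list that stops at the end. The same list measures the walk of length $2^r$. Slot $a$ owns a list of $2^a$ cells, which measures the length of its band and counts the candidates of an interval beginning at $a$. Counts are recomputed when a bucket is spilled or an interval is scanned. The spill that creates a bucket or slot pays for its list, and these lists take $O(N+1)$ space in all. Finally, $2n-N$ is kept as a stack of tokens.
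\end{proof}

\section{Stack-like heaps}\label{sec:stack}

The depth of an item can fall while its rank stays high, so seniority heaps do not have the stack-like bound. The remedy is to allow a link only if the \emph{older} root wins. The descendants of a node then bear witness to its current depth. To find such links we need predecessor searches by insertion time, which on a RAM we confine to blocks of logarithmic size, in the manner of Gabow and Tarjan \cite{GT}. Grouping consecutive items and storing the groups in heaps of increasing size is also the starting point of \cite{HHRT}. What is new here is the structure within a block.

In this section there are no melds. For now, assume that the heap starts empty and receives at most $2M$ insertions, where $M\ge8$ is known, and let $b=\lceil\lg M\rceil$. In $O(M)$ time we tabulate the highest and lowest one-bit of every vector of $b+O(1)$ bits. A subset of a range of this size then supports insertion, deletion, predecessor, and successor in $O(1)$ time.

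We need a slightly more flexible index than that of Section~\ref{sec:index}. It extends the bit-vector method of \cite{HHRTT,HRR}.

\begin{lemma}\label{lem:bits}
The minimum of $b+O(1)$ values $v_0,v_1,\ldots$ can be maintained, and reported in $O(1)$ time, under the following operation. An $\update(i,j)$ changes $v_i,\ldots,v_j$, provided that $i=0$ or $\min_{t\ge i}v_t$ does not increase. It takes $O(j-i+1)$ amortized time.
\end{lemma}

\begin{proof}
Store the set $Z$ of those $t$ for which $v_t$ is finite and less than all later values. Values increase along $Z$, and its first member gives the minimum. An update does not affect the membership of any $t>j$. Recompute membership for $t=j,\ldots,i$, starting from the value of the successor of $j$ in $Z$. By the proviso, no $t<i$ enters $Z$. Those that leave are the last few members before $i$, and we remove them one at a time by predecessor searches. The potential $|Z|$ pays for this.
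\end{proof}

\subsection{Blocks}

A \emph{block} holds what remains of $b$ consecutively inserted items, in an array in order of insertion. Its items form a heap-ordered forest. As in a Fibonacci heap, the rank of a node is now its number of children, and a non-root may be marked. The roots of rank $r$ form the \emph{chain} $C_r$, stored as a bit vector of array positions. The invariant is:

\begin{quote}
Every child is newer than its parent. In each chain, a newer root has a key no greater than that of an older root.
\end{quote}

We apply Lemma~\ref{lem:bits} with $v_r$ the key of the newest root in $C_r$, or $\infty$ if $C_r$ is empty. This gives the minimum of the block.

To \emph{place} a root $x$ of rank $r$ that is in no chain, unmark it and find its older neighbor $y$ and its newer neighbor $z$ in $C_r$. If $y$ exists and has a smaller key than $x$, remove $y$ from $C_r$, make $x$ a child of $y$, and continue by placing $y$. Otherwise, if $z$ exists and has a larger key than $x$, remove $z$ from $C_r$, make $z$ a child of $x$, and continue by placing $x$. If neither case applies, add $x$ to $C_r$. Each case preserves the invariant. (Ejecting an out-of-order pair from a sorted list is an idea from adaptive sorting \cite{CK}.)

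Suppose that a placement begins at rank $r$ and ends at rank $s$. We follow it by $\update(r,\max\{s,r+1\})$. This call also accounts for the removal of $x$ from $C_r$ or $C_{r+1}$ just before the placement, if there was one. It is legal because every node that was in a chain of rank at least $r$ still has an ancestor, possibly itself, in such a chain. A placement that does $\ell$ links thus takes $O(\ell+1)$ amortized time.

To \emph{cut} a non-root $x$, detach it from its parent. As long as the node that has just lost a child is a marked non-root, detach that node too. This ends at some node $y$. If $y$ is not a root, mark it. If it is a root, remove it from its chain and place it at its new rank. Then place all the detached nodes except $x$.

An \hinsert\ places a new root. A \decreasekey\ cuts the node, or removes it from its chain if it is a root, and then changes its key and places it. To delete a node of rank $r$, cut it, or if it is a root, remove it from its chain and do $\update(0,r)$. Then destroy it and place each of its children.

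\begin{lemma}\label{lem:block}
In a block, \hinsert, \decreasekey, and \findmin\ take $O(1)$ amortized time. Deleting an item of depth $d$ within the block takes $O(1+\log d)$ amortized time.
\end{lemma}

\begin{proof}
Links join roots of equal rank, and a non-root is detached once it has lost two children. Hence the $i$-th child of a node, in order of linking, has rank at least $i-2$. As in \cite{FT}, it follows by induction that a node of rank $r$ has at least $F_{r+2}\ge\phi^r$ descendants, itself included, where $F_i$ is the $i$-th Fibonacci number and $\phi=(1+\sqrt5)/2$. All of them are present in the block and at least as new as the node, so $r\le\log_\phi d$. In particular there are few enough chains for Lemma~\ref{lem:bits} to apply.

Take as potential a constant times the number of roots plus twice the number of marked non-roots. Each link reduces the potential, as does each detachment of a marked node. A cut does at most one other detachment and marks at most one node. Thus cuts and placements take $O(1)$ amortized time. A deletion in addition creates and places $r$ roots and does at most one $\update(0,r)$.
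\end{proof}

\subsection{Levels}

New items go into the \emph{open} block. Once it has received $b$ items it is \emph{closed}, and a new block is opened. We keep the nonempty closed blocks in a list from newest to oldest, divided into consecutive, possibly empty, \emph{levels} $0,1,\ldots$. Each level is a basic heap of blocks, keyed by their minima, and each block knows its level. Another instance of Lemma~\ref{lem:bits} maintains the minimum over the levels. A \findmin\ compares this with the minimum of the open block.

A \emph{change} is the addition of a newly closed block to level $0$ or the removal of a block that has become empty. Let $\beta_i$ be the number of blocks in levels $0,\ldots,i$. After the $t$-th change, let $2^j$ be the largest power of two dividing $t$, and \emph{redistribute} the $\beta_{j+1}$ blocks of levels $0,\ldots,j+1$. That is, keeping the blocks in order, rebuild these levels so that $\beta_i=\min\{4\cdot2^i,\beta_{j+1}\}$ for every $i\le j$, and do $\update(0,j+1)$.

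\begin{lemma}\label{lem:levels}
For every $i$ we have $\beta_i\le5\cdot2^i$, and $\beta_i\ge3\cdot2^i$ unless all levels after $i$ are empty.
\end{lemma}

\begin{proof}
We use induction on time. A redistribution with $j\ge i$ occurs after every $2^i$ changes. It sets $\beta_i$ to $4\cdot2^i$ unless $\beta_{j+1}<4\cdot2^i$. In the latter case $\beta_{j+1}<3\cdot2^{j+1}$, so the levels after $j+1$ are empty, and the redistribution leaves all levels after $i$ empty. The initial state is of the latter kind. Up to the next redistribution with $j\ge i$, no block enters a level after $i$, each of the $2^i$ changes alters $\beta_i$ by at most one, and the other redistributions do not alter it.
\end{proof}

There are $t=O(M/b)$ changes in all, so there are at most $b+O(1)$ levels. A redistribution with parameter $j$ takes $O(2^j)$ time and occurs at most $t/2^j$ times. The total time for redistributions is therefore $O(t\log(t+1))=O(M)$.

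A \decreasekey\ is done in the block of the item. If this lowers the minimum of a block in level $j$, we decrease the block's key in that level and do $\update(j,j)$. A deletion is also done in the block of the item. If the block is in level $j$, we then delete it from the basic heap of that level, reinsert it with its new minimum unless it is empty, and do $\update(0,j)$. By Lemma~\ref{lem:levels}, these steps take $O(j+1)$ amortized time. If $j\ge1$, the same lemma shows that at least $3\cdot2^{j-1}$ nonempty blocks are newer than this one, so the deleted item has depth greater than $2^j$. Together with Lemma~\ref{lem:block}, this gives the stack-like bound and $O(1)$ amortized time for the other operations, apart from $O(M)$ time in total.

It remains to choose $M$. At the same time we make old items cheap to delete; that a stack-like heap can be made two-ended is also shown in \cite{HHRT}.

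\begin{theorem}\label{thm:stack}
On a RAM, \makeheap, \findmin, \hinsert, and \decreasekey\ can be done in $O(1)$ time, both worst-case and amortized, while deleting an item $e$ takes $O(1+\log\min\{d(e),q(e)\})$ amortized time. A heap of $n$ items occupies $O(n+1)$ space.
\end{theorem}

\begin{proof}
Keep a list of the items in order of insertion, and divide the operations into epochs. An epoch that starts with $n_0$ items has $M=\max\{n_0,8\}$ and lasts for $\lfloor M/4\rfloor$ insertions and deletions. At its start we build two of the structures above. The first receives the newest $\lceil n_0/2\rceil$ items, from older to newer, and all items inserted during the epoch. The second receives the remaining items, from newer to older. The values of $M$ in consecutive epochs differ by at most a constant factor. Hence the $O(M)$ time for setting up and redistributing can be charged to the operations of the previous epoch, and the space is $O(M)=O(n+1)$.

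Deleting $e$ costs $O(1+\log d(e))$ if it is in the first structure, and $O(1+\log q(e))$ if it is in the second. If $n_0<8$, both costs are constant. Otherwise $q(e)\ge M/4$ in the first case and $d(e)\ge M/4$ in the second, while $d(e)$ and $q(e)$ are always at most $2M$. In either case the cost is $O(1+\log\min\{d(e),q(e)\})$. Deferral, as in Section~\ref{sec:meld}, preserves the order of insertions and makes the constant bounds worst-case.
\end{proof}

\section{An impossible combination}\label{sec:lower}

One would like a single structure with the model and the operations of Theorem~\ref{thm:main} and the stack-like bound of Theorem~\ref{thm:stack}. We show that there is none.

Consider a deterministic pointer machine with a fixed program, $\rho$ pointer registers, and at most $p\ge1$ pointer fields per record. A step creates a record, copies a pointer, reads an argument, returns a result, computes with data, or takes a two-way branch. Records are accessed only through registers. We put no restriction on the data fields or on the computations done with them. As in \cite{Tarjan79}, each item is a record, and a query is answered by producing a pointer to the right one.

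We use the sunflower lemma of Erd\H{o}s and Rado \cite{ER}: among any more than $s!(K-1)^s$ distinct sets of size $s$, there are $K$ whose pairwise intersections all equal one set, the \emph{core}.

\begin{theorem}\label{thm:lower}
For every deterministic pointer-machine implementation of meldable heaps and every large enough $n$, there is a sequence of $O(n)$ operations that takes $\Omega(n\log\log\log n)$ time although every deleted item has depth one. The sequence contains no \decreasekey.
\end{theorem}

\begin{proof}
For $i=1,\ldots,n$, make a heap $h_i$ and insert into it an item $e_i$ with key $-i$. Then do $\lfloor n/(2k)\rfloor$ \emph{rounds}, where $k$ is chosen below. A round takes $k$ unused heaps in some order, melds them one after another, and empties the result by $k$ pairs of \findmin\ and \deletemin. It must report the items in decreasing order of subscript, so each has depth one when deleted.

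Let $T=\lfloor\varepsilon\lg\lg n\rfloor$, and let $k$ be the least integer with $k!>2^{T+1}$. Then $k=\Theta(T/\log T)$. We show that, for a small enough constant $\varepsilon>0$, every round can be made to take more than $T$ steps. The total is then $\Omega(nT/k)=\Omega(n\log\log\log n)$.

Fix the memory at the start of a round, and regard the null pointer as pointing to a record whose fields point to itself. A \emph{path} consists of a starting point, which is ``the heap'', ``the item'', or a register, followed by at most $T$ field names. The number of paths is $m\le(\rho+2)(p+1)^T$. Choose $\varepsilon$ so that $m\le(\lg n)^{1/3}$ for large $n$. For an unused heap $h_i$ and a path $\sigma$, let $\sigma(i)$ be the record reached by following $\sigma$ when the heap is $h_i$ and the item is $e_i$. Let $X_i$ be the set of all these records.

Pad each $X_i$ with private dummy elements to size $s=m+1$, and let $K=k(2m)^m$. Since $k\le m$, we have $s!K^s=2^{O(m^2\log m)}<n/2$. At least $n/2$ heaps are unused, so $K$ of the sets form a sunflower, whose core has at most $m$ records. Fix an order on the paths. The \emph{type} of a subscript $i$ in the sunflower specifies, for each $\sigma$, the record $\sigma(i)$ if it is in the core, and otherwise the first path $\tau$ with $\tau(i)=\sigma(i)$. There are at most $(2m)^m$ types, so some set $J$ of $k$ subscripts has a single type.

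For a permutation $\pi$ of $J$, define $\varphi(\sigma(i))=\sigma(\pi(i))$ on $\bigcup_{i\in J}X_i$. This is well defined. Indeed, a record in two of the sets lies in the core and is fixed by $\varphi$, and two paths that agree for one member of $J$ agree for all. The same construction with $\pi^{-1}$ gives the inverse, so $\varphi$ is a bijection. It fixes the contents of the registers and maps $h_i$ to $h_{\pi(i)}$ and $e_i$ to $e_{\pi(i)}$.

Suppose that each of the $k!$ orderings of $J$ gives a round of at most $T$ steps. There are fewer than $2^{T+1}$ sequences of at most $T$ branch outcomes. Hence two different orderings, say $(i_1,\ldots,i_k)$ and $(\pi(i_1),\ldots,\pi(i_k))$, execute the same sequence of instructions. Extend $\varphi$ to the records created in these two runs, matching them in order of creation.

We claim that after $t$ steps the registers and the pointer fields written so far correspond under $\varphi$, and that every old record they point to in the first run is $\sigma(i)$ for some $i\in J$ and some $\sigma$ with at most $t$ field names. The proof is by induction on $t$. Arguments correspond by the definition of $\varphi$, and copying a pointer already in a register or a written field preserves the claim. The remaining case is the reading of an unwritten field $f$ of an old record $\sigma(i)$. The corresponding field is also unwritten in the second run, and the two runs obtain $(\sigma f)(i)$ and $(\sigma f)(\pi(i))$, which correspond.

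It follows that the second run reports $e_{\pi(i)}$ when the first reports $e_i$. Both report in decreasing order of subscript, so $\pi$ preserves order and is the identity. This is a contradiction.
\end{proof}

Theorems~\ref{thm:main}, \ref{thm:stack}, and~\ref{thm:lower} leave two cases undecided. We do not know whether the stack-like bound, with all other operations in constant time, is attainable on a pointer machine without \meld, or on a RAM with \meld. The rounds above show that the second would give a way to sort disjoint subsets of $\{1,\ldots,n\}$, presented on-line, in $O(n)$ total time.

\end{document}
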